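\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\End}{End}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\Znn{\ZZ_{\ge0}}
\newcommand\Zpos{\ZZ_{>0}}
\newcommand\calK{\mathcal{K}}

\begin{document}

\title{Sets of stable ranks for monoids and exchange rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sets of values that stable rank can take on an archimedean component are determined for commutative monoids, for conical monoids, and for refinement monoids. In particular, stable rank can be bounded on a component of a conical refinement monoid with any prescribed maximum. This settles a case left open by Ara, Goodearl, Nielsen, O'Meara, Pardo and Perera. Starting from a recent example of An, Gong and Liu, every set allowed for refinement monoids is realized as the set of stable ranks in the Morita class of a separable C*-algebra of real rank zero.
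\end{abstract}

\maketitle

\section{Introduction}

We determine which sets of values the stable rank function can take on an archimedean component of a commutative monoid $M$. The \emph{stable rank} $\sr_M(a)$ of $a\in M$, introduced in \cite{AGOP}, is the least $p\in\Zpos$ such that every equation $pa+x=a+y$ in $M$ admits an element $e$ with
$$
pa=a+e\qquad\text{and}\qquad e+x=y.
$$
It is $\infty$ if there is no such $p$. The motivating case is the monoid $V(R)$ of isomorphism classes of finitely generated projective modules over an exchange ring $R$. There the values on the component of order-units make up the set
$$
\Sigma(R):=\{\sr(R')\mid R'\text{ is a ring Morita equivalent to }R\}
$$
of Bass stable ranks.

Ara, Goodearl, Nielsen, O'Meara, Pardo and Perera proved that for an archimedean component $C$, the set $\sr_M(C)$ is $\Zpos$, $\ZZ_{\ge2}$, $\{\infty\}$, or a finite set of integers \cite[Theorem C]{L}. For the nonzero elements of a simple conical refinement monoid they obtained the exact list $\{1\}$, $\ZZ_{\ge2}$, $\{\infty\}$ \cite[Theorem E]{L}. Their results do not say which finite sets occur in general. For conical refinement monoids, they note after \cite[Example 6.5]{L} that $\{2\}$ is the only finite subset of $\ZZ_{\ge2}$ known to occur, and they exclude all others when $C=C+C$ \cite[Theorem 6.8]{L}. On the ring side, An, Gong and Liu \cite{AGL} recently constructed a simple C*-algebra $A$ of real rank zero, hence an exchange ring, with $\Sigma(A)=\ZZ_{\ge2}$.

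Here we give complete lists, with no simplicity hypothesis. The necessary conditions follow quickly from the formulas of \cite{L} for stable ranks of multiples. Our contribution is to show that there are no other restrictions.

\subsection{Contents}
For integers $0\le m<n$ and $l\ge1$, put
$$
\sigma_{n,m}(l):=\max\left(\left\lceil\frac nl\right\rceil,\ 1+\left\lceil\frac ml\right\rceil\right),
\qquad T(n,m):=\{\sigma_{n,m}(l)\mid l\in\Zpos\},
$$
and
$$
T(n):=T(n,n-1)=\left\{1+\left\lceil\frac{n-1}{l}\right\rceil\ \middle|\ l\in\Zpos\right\}.
$$
Section \ref{sec.mult} gives the optimal form of \cite[Theorem B]{L}.

\begin{thmA}
{\rm(Theorem \ref{sequences}, Proposition \ref{threshold})}

{\rm(1)} The sequences $(\sr_M(la))_{l\ge1}$, for monoids $M$ and elements $a$ of finite stable rank, are exactly the sequences $\sigma_{n,m}$.

{\rm(2)} If $k\ge2$ and $(k-1)^2<\sr_M(a)<\infty$, then some multiple of $a$ has stable rank $k$. The bound $(k-1)^2$ is best possible.
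\end{thmA}

Section \ref{sec.arch} does the same for \cite[Theorem C]{L}.

\begin{thmB}
{\rm(Theorem \ref{general})}
The sets $\sr_M(C)$, for monoids $M$ and archimedean components $C$, are exactly the following:

{\rm(1)} $\{\infty\}$, $\Zpos$ and $\ZZ_{\ge2}$;

{\rm(2)} the nonempty finite unions of sets $T(n,0)$;

{\rm(3)} the nonempty finite unions of sets $T(n,m)$ with $m\ge1$.

For conical monoids, exactly those sets which properly contain $\{1\}$ must be deleted. In both cases $M$ can be chosen simple, and also finitely generated when the set is finite.
\end{thmB}

Call a set \emph{admissible} if it is $\{1\}$, $\{\infty\}$, $\ZZ_{\ge2}$, or a nonempty finite union of sets $T(n)$ with $n\ge2$. The sets of the last kind are just the nonempty finite subsets of $\ZZ_{\ge2}$ that are closed under all the maps $n\mapsto1+\lceil(n-1)/l\rceil$. Refinement monoids are treated in Section \ref{sec.ref}.

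\begin{thmC}
{\rm(Theorems \ref{model}, \ref{refinement})}

{\rm(1)} The sets $\sr_M(C)$, for refinement monoids $M$ and archimedean components $C$, are exactly the admissible sets. Each occurs in a countable conical refinement monoid.

{\rm(2)} For every $n\ge2$, the set $T(n)$ occurs in a countable conical refinement monoid with only one nonzero proper o-ideal.
\end{thmC}

Section \ref{sec.rings} carries this classification over to rings.

\begin{thmD}
{\rm(Theorems \ref{transfer}, \ref{cstar})}

{\rm(1)} The sets $\Sigma(R)$, for exchange rings $R$, are exactly the admissible sets. Each occurs for a separable unital C*-algebra of real rank zero.

{\rm(2)} Every admissible set occurs for a von Neumann regular algebra over a field $F$ if and only if there are regular $F$-algebras of arbitrarily large finite stable rank.
\end{thmD}

The existence statement in Theorem D(1) is the only result that depends on the preprint \cite{AGL}. We do not establish the condition in Theorem D(2), so the classification for regular rings is conditional.

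\subsection{Terminology and notation}
Monoids are commutative and written additively, and rings are unital and nonzero. We follow the terminology of \cite{L}, and we cite that paper by the numbering of its arXiv version.

We write $x\le y$ if $x+z=y$ for some $z$. An \emph{o-ideal} is a submonoid which is a lower set for $\le$, and $\langle x\rangle$ is the o-ideal generated by $x$. The \emph{archimedean component} of $x$ is $\{y\mid\langle y\rangle=\langle x\rangle\}$, and $x$ is an \emph{order-unit} if $\langle x\rangle=M$. A monoid is \emph{conical} if $0$ is its only unit, and \emph{simple} if it is not a group and all its non-units are order-units. The quotient by an o-ideal $W$ identifies $x$ and $y$ when $x+w=y+w'$ for some $w,w'\in W$. A \emph{refinement} of an equation $x_1+x_2=y_1+y_2$ is a $2\times2$ matrix over $M$ with row sums $x_i$ and column sums $y_j$. In a \emph{refinement monoid}, every such equation has one. A monoid is \emph{separative} if $2x=x+y=2y$ implies $x=y$.

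We shall use the following results of \cite{L}.

\begin{lemma}\label{known}
Let $a$ be an element of a monoid $M$, with archimedean component $C$.

{\rm(a)} {\rm\cite[Lemma 2.3]{L}} If $\sr(a)\le n<\infty$, $a+x=a+y$ and $na\le x$, then $x=y$.

{\rm(b)} {\rm\cite[Proposition 2.11]{L}} If $M$ has refinement, then $\sr(a)\le p$ if and only if $pa+x=a+y$ always implies $x\le y$.

{\rm(c)} {\rm\cite[Lemma 4.3]{L}} If $a\le b\in C$, then $\sr(b)\le\sr(a)$.

{\rm(d)} {\rm\cite[Theorem 4.7, Corollary 4.8, Theorem 4.12]{L}} If $\sr(a)=n<\infty$, there is an integer $0\le m<n$ with $\sr(la)=\sigma_{n,m}(l)$ for all $l\ge1$. If $M$ has refinement, then $m=n-1$.

{\rm(e)} {\rm\cite[Propositions 5.1, 5.2]{L}} Either $\sr(C)=\{\infty\}$ or $\sr(C)\subseteq\Zpos$. If $M$ is conical and $1\in\sr(C)$, then $\sr(C)=\{1\}$.

{\rm(f)} {\rm\cite[Proposition 2.8, Corollary 5.8]{L}} If $M$ is conical, then $\sr(a)=1$ if and only if $a$ is cancellative. If $M$ is separative, then $\sr(a)\in\{1,2,\infty\}$.
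\end{lemma}

\section{Prescribing the stable ranks of multiples}\label{sec.mult}

Observe that $\sigma_{n,m}(l)$ is the least $p\in\Zpos$ with $pl\ge n$ and $(p-1)l\ge m$. The least element of $T(n,m)$ is $1$ if $m=0$, and $2$ otherwise. We construct a simple monoid in which many sequences $\sigma_{n,m}$ appear simultaneously, and in which no further stable ranks of non-units appear.

Fix a nonempty countable family of pairs $(n_i,m_i)_{i\in\Lambda}$ with $0\le m_i<n_i$, and choose distinct primes $q_i\ge n_i$. Let $H$ be the submonoid of $\QQ$ generated by the $1/q_i$, and put
$$
D_i:=\{k/q_i\mid 0\le k<n_i\},\qquad E_i:=\{k/q_i\mid0\le k<m_i\},
$$
where $k$ runs over integers.

\begin{lemma}\label{summands}
The sets $D_i$ and $E_i$ contain all summands in $H$ of their elements. If $j\ne i$, no positive multiple of $1/q_j$ lies in $D_i$.
\end{lemma}

\begin{proof}
Suppose $\sum_jk_j/q_j=k/q_i<1$ with all $k_j\in\Znn$. For $j\ne i$, clearing denominators gives $q_j\mid k_j$. Since $k_j/q_j<1$, this forces $k_j=0$. Both statements follow.
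\end{proof}

\begin{definition}\label{def.M}
Let $G:=\bigoplus_{i\in\Lambda}\ZZ/2\ZZ$. By Lemma \ref{summands},
$$
\{(h,\varepsilon)\in H\times G\mid \varepsilon_i=0\text{ whenever }h\in E_i\}
$$
is a submonoid of $H\times G$, and the rule
$$
(h,\varepsilon)\sim(h',\varepsilon')\iff h=h'\text{ and }\varepsilon_i=\varepsilon'_i\text{ whenever }h\in D_i
$$
is a congruence on it. Let $M$ be the quotient, and write $[h,\varepsilon]$ for the class of $(h,\varepsilon)$. An element $x=[h,\varepsilon]$ has a \emph{degree} $|x|:=h$, and it has a well-defined coordinate $x_i:=\varepsilon_i$ whenever $h\in D_i$.
\end{definition}

For a single pair $(n,n-1)$, $(n,0)$ or $(4,2)$, this recovers the monoids of \cite[Examples 2.2(2), 4.6(2), 4.10]{L}, respectively.

\begin{lemma}\label{compute}
Let $c\in M$ have degree $h>0$, and let $p\in\Zpos$. Then $\sr(c)\le p$ if and only if $ph\notin D_i$ and $(p-1)h\notin E_i$ for all $i$.
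\end{lemma}

\begin{proof}
Assume the latter conditions, and suppose $pc+x=c+y$, where $x=[s,\xi]$ and $y=[t,\eta]$. Then $t=s+(p-1)h$. As $(p-1)h$ lies in no $E_i$, there is an element $e:=[(p-1)h,\eta-\xi]$ in $M$, and $e+x=y$. As $ph$ lies in no $D_i$, there is only one element of degree $ph$, so $pc=c+e$. Thus $\sr(c)\le p$.

Now suppose that $ph\in D_i$ or $(p-1)h\in E_i$ for some $i$. In either case $(p-1)h\in D_i$. Put
$$
t:=(n_i-1)/q_i,\qquad x:=[t-(p-1)h,0],\qquad z:=(p-1)c+x.
$$
Since $|z|=t\in D_i\setminus E_i$, changing the $i$-th coordinate of $z$ produces an element $y\in M$. We have $h+t\notin D_i$, and so $c+y=c+z=pc+x$.

Consider any $e\in M$ with $pc=c+e$. Then $|e|=(p-1)h$, and $e$ has the same $i$-th coordinate as $(p-1)c$. Indeed, both coordinates vanish if $(p-1)h\in E_i$, while if $ph\in D_i$ we may compare $i$-th coordinates in $pc=c+e$. Hence $(e+x)_i=z_i\ne y_i$. Therefore $\sr(c)>p$.
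\end{proof}

\begin{proposition}\label{simple}
Assume that either all $m_i=0$ or all $m_i>0$. Put $a_i:=[1/q_i,0]\in M$.

{\rm(a)} $M$ is simple. It is conical if all $m_i>0$, and finitely generated if $\Lambda$ is finite.

{\rm(b)} $\sr(la_i)=\sigma_{n_i,m_i}(l)$ for all $i\in\Lambda$ and $l\ge1$.

{\rm(c)} The set of stable ranks of the non-units of $M$ is $\bigcup_iT(n_i,m_i)$.
\end{proposition}

\begin{proof}
(a) The units of $M$ are the elements of degree $0$, and there is only one if all $m_i>0$. Let $c,z\in M$ with $|c|>0$. Since $H$ contains $1$ and every $1-1/q_i$, we have $s-|z|\in H$ for all large integers $s$. Choose such an $s\ge1$ of the form $k|c|$ with $k\in\Zpos$. There is only one element of degree $s$, so $kc=z+[s-|z|,0]$. Thus $M$ is simple. If $\Lambda$ is finite, all but finitely many elements of $M$ have the form $[h,0]$, and these are sums of the $a_i$.

(b) Apply Lemma \ref{compute} with $h=l/q_i$. The conditions for the index $i$ say that $pl\ge n_i$ and $(p-1)l\ge m_i$. By Lemma \ref{summands}, the conditions for an index $j\ne i$ can fail only if $p=1$ and $m_j>0$. In that case $m_i>0$, so the conditions for $i$ fail as well.

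(c) By Lemma \ref{compute}, the stable rank of a non-unit $c$ depends only on $|c|$. If $|c|\in D_i$, then $\sr(c)\in T(n_i,m_i)$ by (b). If $|c|$ lies in no $D_i$, neither does any positive multiple of it. Then $\sr(c)=1$ if all $m_i=0$, and $\sr(c)=2$ if all $m_i>0$. This value belongs to every $T(n_i,m_i)$. The reverse inclusion follows from (b).
\end{proof}

\begin{theorem}\label{sequences}
The sequences $(\sr(la))_{l\ge1}$, for monoid elements $a$ of finite stable rank, are exactly the $\sigma_{n,m}$ with $0\le m<n$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{known}(d) with Proposition \ref{simple}(b).
\end{proof}

The next result replaces the cubic bound of \cite[Proposition 5.3]{L} by the optimal one.

\begin{proposition}\label{threshold}
If $k\ge2$ and $n>(k-1)^2$, then $k\in T(n,m)$ for all $0\le m<n$. Consequently, every element of stable rank $n$ has a multiple of stable rank $k$. Both statements fail for $n=(k-1)^2$.
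\end{proposition}

\begin{proof}
Let $l$ be least with $\sigma_{n,m}(l)\le k$, and suppose that $\sigma_{n,m}(l)\le k-1$. Then $(k-1)l\ge n>(k-1)^2$, so $l\ge k$, and also $(k-2)l\ge m$. It follows that
$$
k(l-1)\ge(k-1)l\ge n\qquad\text{and}\qquad(k-1)(l-1)\ge(k-2)l\ge m,
$$
contrary to the choice of $l$. Hence $\sigma_{n,m}(l)=k$.

Now let $n=(k-1)^2$. If $k=2$, then $T(n,0)=\{1\}$. If $k\ge3$, the non-increasing sequence $\sigma_{n,1}$ takes the value $k+1$ at $l=k-2$ and the value $k-1$ at $l=k-1$, so it omits $k$. The statements about elements follow from Theorem \ref{sequences}.
\end{proof}

\section{Sets of stable ranks in archimedean components}\label{sec.arch}

We can now describe the sets $\sr_M(C)$ for arbitrary monoids and for conical monoids.

\begin{theorem}\label{general}
{\rm(a)} A set $S$ equals $\sr_M(C)$ for some archimedean component $C$ of some monoid $M$ if and only if $S$ is $\{\infty\}$, $\Zpos$, $\ZZ_{\ge2}$, a nonempty finite union of sets $T(n,0)$, or a nonempty finite union of sets $T(n,m)$ with $m\ge1$.

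{\rm(b)} Such a set occurs in a conical monoid if and only if $S=\{1\}$ or $1\notin S$.

{\rm(c)} In both cases $M$ can be chosen simple, with $C$ its set of non-units. If $S$ is finite, $M$ can be chosen finitely generated as well.
\end{theorem}

\begin{proof}
Suppose $S=\sr_M(C)\ne\{\infty\}$. By Lemma \ref{known}(d),(e), for each $a\in C$ there are integers $0\le m_a<n_a$ with $\sr(la)=\sigma_{n_a,m_a}(l)$ for all $l$. Since $C$ is closed under positive multiples,
\begin{equation}\label{union}
S=\bigcup_{a\in C}T(n_a,m_a).
\end{equation}
If $1\notin S$, then all $m_a>0$. If instead $\sr(b)=1$ for some $b\in C$, then each $a\in C$ has a multiple $la\ge b$. Lemma \ref{known}(c) gives $\sr(la)=1$, so all $m_a=0$. If $S$ is finite, only finitely many pairs $(n_a,m_a)$ occur. If $S$ is infinite, it contains $\ZZ_{\ge2}$ by Proposition \ref{threshold}. This proves necessity in (a), and necessity in (b) is Lemma \ref{known}(e).

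Conversely, $\{\infty\}$ and $\{1\}$ are realized by the simple conical monoids $\{0,\infty\}$ and $\Znn$. All the other sets are realized as required by Proposition \ref{simple}, because $\Zpos=\bigcup_{n\ge1}T(n,0)$ and $\ZZ_{\ge2}=\bigcup_{n\ge2}T(n,1)$.
\end{proof}

\begin{examples}
The subsets of $\{2,3,4,5\}$ that occur are
$$
\{2\},\quad\{2,3\},\quad\{2,4\},\quad\{2,3,4\},\quad\{2,3,5\},\quad\{2,3,4,5\}.
$$
Thus $\{2,5\}$ and $\{2,4,5\}$ never occur. Of the six sets listed, all except $\{2,4\}$ are admissible.
\end{examples}

\section{Sets of stable ranks in refinement monoids}\label{sec.ref}

Fix an integer $m\ge1$. We build a refinement monoid with a rank homomorphism to $\Znn$, such that elements of rank at least $m$ are determined by their ranks, while one inequality fails in rank $m-1$.

The one-step adjunction of a refinement used below is classical; see Wehrung \cite{Wembed} and the work of Grillet cited there. The idea of alternating such extensions with quotients comes from \cite[Section 7]{L}.

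\begin{definition}
A \emph{stage} is a finitely generated conical monoid $M$, together with a homomorphism $\rho:M\to\Znn$, called \emph{rank}, and elements $a$, $w$ of ranks $1$, $0$, such that $d:=(m-1)a$ satisfies
\begin{enumerate}
\item[(S1)] $w\nleq d$;
\item[(S2)] $d+t=d$ implies $t=0$.
\end{enumerate}
A \emph{morphism} of stages is a homomorphism which preserves $\rho$, $a$, $w$ and sends nonzero elements to nonzero elements.
\end{definition}

The free commutative monoid on $a$ and $w$ is a stage. Recall that two elements are related by the congruence generated by a set of pairs $(s,t)$ exactly when they are joined by a finite chain of \emph{moves} $s+v\leftrightarrow t+v$.

\begin{lemma}\label{steps}
Let $M$ be a stage. Each of the following can be achieved by a morphism from $M$ to a stage $M'$.

{\rm(a)} A given equation $x_1+x_2=y_1+y_2$ in $M$ has a refinement in $M'$.

{\rm(b)} Any two elements of $M'$ of the same rank $\ge m$ are equal.

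{\rm(c)} Two given nonzero elements $s,t\in M$ of rank $0$ satisfy $s\in\langle t\rangle$ in $M'$.
\end{lemma}

\begin{proof}
(a) If one of the four elements is zero, there is already a refinement in $M$, so assume that none is. Let $Z$ be the additive monoid of $2\times2$ matrices over $\Znn$. Let $R_i\in Z$ have ones in row $i$ and zeros elsewhere, and define $C_j$ likewise for column $j$. Let $M'$ be the quotient of $M\times Z$ by the congruence $\equiv$ generated by
$$
(x_i,0)\equiv(0,R_i),\qquad(y_j,0)\equiv(0,C_j)\qquad(i,j=1,2).
$$
The matrix units provide the refinement. We extend $\rho$ to $M'$ by choosing a refinement of $\rho(x_1)+\rho(x_2)=\rho(y_1)+\rho(y_2)$ in $\Znn$. No move applies to $(0,0)$. Hence $M'$ is conical, and nonzero elements of $M$ stay nonzero.

For $k\in Z$ put $\delta(k):=k_{11}+k_{22}-k_{12}-k_{21}$. If $\delta(k)=0$, there are integers $\alpha_i,\beta_j$ with $k_{ij}=\alpha_i+\beta_j$. They are unique up to adding a constant to both $\alpha_i$ and subtracting it from both $\beta_j$. They can be chosen nonnegative, by arranging that $\min(\alpha_1,\alpha_2)=0$. For any nonnegative choice, set
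$$
\theta(k):=\alpha_1x_1+\alpha_2x_2+\beta_1y_1+\beta_2y_2\in M.
$$
This is independent of the choice, because $x_1+x_2=y_1+y_2$. Thus $\theta$ is additive on $\delta^{-1}(0)$, and $(v,k)\equiv(v+\theta(k),0)$ whenever $\delta(k)=0$.

A move applied to $(v,k)$ preserves $\delta(k)$, and if $\delta(k)=0$ it also preserves $v+\theta(k)$. Suppose now that $x,y\in M$ and that $x+t=y$ in $M'$, with $t$ represented by $(v,k)$. Then $\delta(k)=0$, the element $t$ is the image of $t_0:=v+\theta(k)$, and $x+t_0=y$ in $M$. Therefore (S1) and (S2) pass to $M'$.

(b) Factor out the congruence which relates $x$ and $y$ when $x=y$ or $\rho(x)=\rho(y)\ge m$. The classes of $0$ and $d$ are singletons, since these elements have rank less than $m$. Hence the quotient is a stage and the quotient map is a morphism.

(c) Choose nonzero generators $t=g_1,\dots,g_r$ of $M$. By (S2) and conicality, the vectors $(k_i)\in\Znn^r$ with $\sum_ik_ig_i=d$ are pairwise incomparable. By Dickson's lemma there are only finitely many of them. So $kt\nleq d$ for some $k\ge1$. Let $M'$ be the quotient of $M\times\Znn$ by the congruence generated by $(s,1)\equiv(kt,0)$, and give $(0,1)$ rank $0$. No move applies to $(0,0)$ or to $(d,0)$, so their classes are singletons. As in (b), we obtain a morphism of stages.
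\end{proof}

\begin{theorem}\label{model}
For each $m\ge1$, there exist a countable conical refinement monoid $N_m$ and a surjective homomorphism $\rho:N_m\to\Znn$ with the following properties.

{\rm(a)} $N_m$ has exactly three o-ideals, namely $\{0\}$, $\rho^{-1}(0)$ and $N_m$.

{\rm(b)} The order-units of $N_m$ are the elements $b$ with $\rho(b)>0$, and for these
$$
\sr(b)=1+\left\lceil\frac m{\rho(b)}\right\rceil.
$$
In particular, the set of stable ranks of the order-units is $T(m+1)$.
\end{theorem}

\begin{proof}
Starting from the free monoid on $a$ and $w$, use Lemma \ref{steps} to construct a sequence of stages and morphisms $M_0\to M_1\to\cdots$. Each stage is countable, so it presents only countably many instances of (a) and (c) of that lemma. By a diagonal enumeration, we arrange that the image of every such instance is treated at a later step, and that (b) is applied infinitely often.

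Let $N_m$ be the direct limit. It is a countable conical refinement monoid with a rank homomorphism $\rho$, and:
\begin{enumerate}
\item $\rho(a)=1$, $\rho(w)=0$ and $w\nleq(m-1)a$;
\item elements of the same rank $\ge m$ are equal;
\item every nonzero element of rank $0$ generates the o-ideal $\rho^{-1}(0)$.
\end{enumerate}

Let $b$ have rank $l\ge1$. Given $x\in N_m$, choose $k$ with $kl\ge\max(m,\rho(x))$. By (2), $kb=x+(kl-\rho(x))a$. Thus $b$ is an order-unit. Together with (3) and $w\ne0$, this proves (a) and identifies the order-units.

Put $p:=\lceil m/l\rceil$. If $(p+1)b+x=b+y$, then $\rho(y)=pl+\rho(x)\ge m$, so $y=pb+x$ by (2). Taking $e=pb$ shows that $\sr(b)\le p+1$. On the other hand, (2) gives
$$
pb+w=b+(p-1)la.
$$
Since $(p-1)l\le m-1$, we have $w\nleq(p-1)la$ by (1). Hence $\sr(b)>p$.
\end{proof}

Thus the trichotomy of \cite[Theorem E]{L} fails as soon as one nonzero proper o-ideal is allowed. For example, the order-units of $N_2$ have stable ranks $2$ and $3$.

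\begin{theorem}\label{refinement}
For a set $S$, the following conditions are equivalent:

{\rm(a)} $S=\sr_M(C)$ for an archimedean component $C$ of a refinement monoid $M$.

{\rm(b)} $S$ is admissible.

{\rm(c)} $S$ is the set of stable ranks of the order-units in some countable conical refinement monoid with an order-unit.
\end{theorem}

\begin{proof}
(a)$\Longrightarrow$(b): Suppose $S\ne\{\infty\}$. In \eqref{union} we have $m_a=n_a-1$, by Lemma \ref{known}(d). If $1\in S$, all $m_a=0$, and so $S=\{1\}$. Otherwise $S$ is a union of sets $T(n)$ with $n\ge2$. If this union is infinite, it is $\ZZ_{\ge2}$ by Proposition \ref{threshold}.

(b)$\Longrightarrow$(c): For $\{1\}$ and $\{\infty\}$ use $\Znn$ and $\{0,\infty\}$. A countable simple example for $\ZZ_{\ge2}$ is given in \cite[Corollary 7.10]{L}. For $S=T(n_1)\cup\dots\cup T(n_r)$ with all $n_i\ge2$, take $\prod_iN_{n_i-1}$. Its order-units are the tuples of order-units, and the stable rank of a tuple is the maximum of the stable ranks of its entries. Since every $T(n_i)$ has least element $2$, the set of these maxima is $S$.

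(c)$\Longrightarrow$(a): The order-units form an archimedean component.
\end{proof}

\section{Exchange rings and C*-algebras of real rank zero}\label{sec.rings}

We now realize the admissible sets by rings. We do not realize the monoids $N_m$ themselves. Instead, starting with an algebra of large finite stable rank, we locate that stable rank in an ideal of infinitesimal elements of a sequence algebra, and adjoin an identity to the ideal. This ideal is an order-theoretic analog of the trace-kernel ideal of a C*-ultrapower (see \cite{KR}).

Throughout the section, $\calK$ denotes one of three classes: the exchange algebras over a field $F$, the von Neumann regular algebras over $F$, or the unital C*-algebras of real rank zero, with $F=\CC$. All of these algebras are exchange rings; for the third class see \cite[Theorem 7.2]{AGOP}. In the C*-case, ideals are closed, products and direct sums are $\ell^\infty$-products and $c_0$-sums, directed unions are completed, and idempotents are taken to be projections.

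For an ideal $I$ of $R$, let $V(I)\subseteq V(R)$ be the o-ideal of classes of idempotent matrices over $I$. As a monoid it depends only on $I$. We need the following standard facts.

\begin{enumerate}
\item[(R1)] If $R$ is an exchange ring, then $V(R)$ is a conical refinement monoid, $V(R/I)\cong V(R)/V(I)$, and $\sr_{V(R)}([P])=\sr(\End_R(P))$ \cite[Corollary 1.3, Proposition 1.4, Theorem 3.2]{AGOP}. In particular, $\Sigma(R)$ is admissible by Theorem \ref{refinement}.

\item[(R2)] $\calK$ is closed under quotients, products, matrix algebras and corners. If $I$ is a proper ideal of $B\in\calK$, then the subalgebra $F+I$ belongs to $\calK$. See \cite{Nic,Ara}, \cite[Chapter 1]{G} and \cite{BP} for the three classes.

\item[(R3)] For an ideal $I$ of any ring $B$,
$$
\max(\sr(I),\sr(B/I))\le\sr(B)\le\max(\sr(I),\sr(B/I)+1),
$$
where $\sr(I)$ depends only on the non-unital ring $I$ \cite[Theorem 4]{Vas}. Consequently, if $B$ and $B'$ have a common ideal and both quotients by it have stable rank $1$, then $\max(2,\sr(B))=\max(2,\sr(B'))$.

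\item[(R4)] The functor $V$ commutes with directed unions. By (R1) and Lemma \ref{known}(b), if $R\in\calK$ is a directed union of unital subalgebras $R_\lambda\in\calK$, then $\sr(R)\le\sup_\lambda\sr(R_\lambda)$.
\end{enumerate}

The following lemma is due to Wehrung (cf.\ \cite[Lemma 1.11]{Winj}). We include its short proof.

\begin{lemma}\label{small}
Suppose $x+c=y+c$ in a refinement monoid, and let $j\in\Zpos$. Then $x=d+x'$ and $y=d+y'$ for some elements with $jx'\le c$ and $jy'\le c$.
\end{lemma}

\begin{proof}
Refinement gives $x=d_1+x_1$, $y=d_1+y_1$ and $c=x_1+c_1=y_1+c_1$. Apply the same step to the last equation, and continue. After $j$ steps, $x=d+x_j$ and $y=d+y_j$ with $d=d_1+\dots+d_j$. Moreover, $x_1\ge\dots\ge x_j$ and $c=x_1+\dots+x_j+c_j$, so $jx_j\le c$. Similarly, $jy_j\le c$.
\end{proof}

\begin{definition}
An \emph{augmented algebra} is an algebra $R\in\calK$ with an ideal $I$ such that $R=F\oplus I$. The quotient map induces the \emph{rank} $\rho:V(R)\to V(F)=\Znn$, and $\rho^{-1}(0)=V(I)$. We say that $R$ has \emph{finite gap} if there is some $g\in\Zpos$ such that $x\le y$ whenever $\rho(x)=0$ and $\rho(y)\ge g$.
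\end{definition}

\begin{lemma}\label{gap}
Let $R$ be an augmented algebra with finite gap. Then every element of $V(R)$ of positive rank is an order-unit, and
$$
m:=\sup\{\sr(c)-1\mid c\in V(R),\ \rho(c)=1\}
$$
is finite. Moreover, $\sr(b)\le1+\lceil m/\rho(b)\rceil$ whenever $\rho(b)>0$.
\end{lemma}

\begin{proof}
If $\rho(x)\le\rho(y)$, then (R1) gives $x\le y+z$ for some $z\in V(I)$. By refinement,
\begin{equation}\label{common}
x=c+x'\quad\text{and}\quad y=c+y'\quad\text{for some }c,x',y'\text{ with }\rho(x')=0.
\end{equation}
If $\rho(y)\ge\rho(x)+g$, then $\rho(y')\ge g$, so $x'\le y'$ and $x\le y$. Hence every $b$ of positive rank is an order-unit, and $(g+1)b+x=b+y$ implies $x\le y$. By Lemma \ref{known}(b), $m\le g$.

Let $\rho(b)=l\ge1$. Repeated use of \eqref{common} with $x=[R]$ gives $b_1+\dots+b_l\le b$ with all $\rho(b_i)=1$. Again by \eqref{common}, the $b_i$ have a common lower bound $c$ of rank $1$. Thus $lc\le b$, and Lemma \ref{known}(c),(d) yields $\sr(b)\le\sr(lc)\le1+\lceil m/l\rceil$.
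\end{proof}

\begin{proposition}\label{localize}
If $A\in\calK$ and $3\le\sr(A)=n<\infty$, then there is an augmented algebra $R\in\calK$ with finite gap and $\sr(R)\ge n$.
\end{proposition}

\begin{proof}
Put $B:=\prod_{j\ge1}A\big/\bigoplus_{j\ge1}A$ and $u:=[B]$. Idempotent matrices over $B$, and equivalences between them, lift to all but finitely many coordinates. Hence $V(B)$ is the monoid of sequences in $V(A)$ bounded by a multiple of $[A]$, modulo eventual equality. In particular, $x\le y$ in $V(B)$ if and only if $x_j\le y_j$ for all large $j$. Lemma \ref{known}(b) gives $\sr(B)=\sr(u)=n$. By Lemma \ref{known}(a),
\begin{equation}\label{cancel}
(K+n)u+x\le Ku+y\ \implies\ nu+x\le y
\end{equation}
for all $K\in\Znn$ and $x,y\in V(B)$.

Consider the o-ideal
$$
W:=\{w\in V(B)\mid\text{there is }K\in\Zpos\text{ with }iw\le Ku\text{ for all }i\in\Zpos\}.
$$
By \eqref{cancel}, $u\notin W$. For $w\in W$, let $I_w$ be the ideal of $B$ generated by the entries of an idempotent representing $w$, so that $V(I_w)=\langle w\rangle$. These ideals form a directed family. Their union $J$ is a proper ideal with $V(J)=W$.

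We claim that $V(B)/W$ is cancellative. It suffices to show that if $x+c=y+c$ in $V(B)$, then $x$ and $y$ agree modulo $W$. Choose representing sequences, with $c_j\le r[A]$ for all $j$. For large $j$, Lemma \ref{small} gives
$$
x_j=d_j+x'_j,\qquad y_j=d_j+y'_j,\qquad jx'_j\le r[A],\qquad jy'_j\le r[A].
$$
The resulting elements of $V(B)$ satisfy $x=d+x'$ and $y=d+y'$, and $ix',iy'\le ru$ for every $i$. So $x',y'\in W$, proving the claim.

By (R1), $\sr(B/J)=1$. Since $n\ge3$, (R3) gives $\sr(F+J)=n$. By (R4), there is some $w\in W$ such that $R:=F+I_w$ has $\sr(R)\ge n$. Write $I:=I_w$, and choose $K$ with $iw\le Ku$ for all $i$. Then every element of $V(I)$ lies below $Ku$ in $V(B)$.

Let $x,y\in V(R)$ with $\rho(x)=0$ and $\rho(y)\ge K+n$. By (R1), $(K+n)[R]\le y+z$ for some $z\in V(I)$. In $V(B)$ we obtain
$$
(K+n)u+x\le y+z+x\le y+Ku,
$$
so $x\le y$ in $V(B)$ by \eqref{cancel}. Represent $x$ and $y$ by idempotents $e$ over $I$ and $f$ over $R$. There are matrices $\alpha=e\alpha f$ and $\beta=f\beta e$ over $B$ with $\alpha\beta=e$. Their entries lie in $I$, because those of $e$ do. Hence $x\le y$ in $V(R)$, and $R$ has finite gap.
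\end{proof}

For this algebra $R$, the set $\Sigma(R)$ is already finite with maximum at least $n$. To obtain a prescribed set, we rescale and then repeat the ideal infinitely often.

\begin{proposition}\label{exact}
Let $k\ge2$. If some $A\in\calK$ satisfies $\max(2,(k-1)^2)<\sr(A)<\infty$, then $\Sigma(Q)=T(k)$ for some $Q\in\calK$.
\end{proposition}

\begin{proof}
Take $R=F\oplus I$ from Proposition \ref{localize} and $m$ from Lemma \ref{gap}. Choose $c\in V(R)$ of rank $1$ with $\sr(c)=m+1$. Since $m+1\ge\sr(R)>(k-1)^2$, Proposition \ref{threshold} provides $L\ge1$ with $\lceil m/L\rceil=k-1$. Let $e\in M_r(R)$ be an idempotent representing $Lc$, and put
$$
E:=eM_r(R)e,\qquad I':=eM_r(I)e,\qquad Q:=F+\bigoplus_{j\ge1}I'\subseteq\prod_{j\ge1}E.
$$
Then $E/I'\cong M_L(F)$, and $Q\in\calK$ by (R2). The algebra $Q$ is the directed union of the subalgebras $Q_t:=F+\bigoplus_{j\le t}I'$. Each $Q_t$ is also a quotient of $Q$, and we may view it as a subalgebra of $E^t$.

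Consider an order-unit of $V(Q)$. By (R4), it is represented by an idempotent $f\in M_s(Q_{t_0})$ for some $s$ and $t_0$. Let $l\ge1$ be the rank of the image of $f$ in $M_s(F)$, and put
$$
p:=1+\left\lceil\frac m{lL}\right\rceil=1+\left\lceil\frac{k-1}{l}\right\rceil\ge2.
$$
Each coordinate $f_j\in M_s(E)\subseteq M_{sr}(R)$ has rank $lL$ over $R$. So $\sr(f_jM_s(E)f_j)\le p$ by Lemma \ref{gap} and (R1). For $j>t_0$, the matrix $f_j$ is scalar over $E$ and represents $lLc$, so equality holds by Lemma \ref{known}(d). Therefore $\sr(fM_s(E^t)f)=p$ for all $t>t_0$.

The rings $fM_s(Q_t)f$ and $fM_s(E^t)f$ share the ideal $fM_s((I')^t)f$, and both quotients are semisimple artinian. By (R3), $\max(2,\sr(fM_s(Q_t)f))=p$ for all $t>t_0$. The ring $fM_s(Q)f$ is the directed union of the rings $fM_s(Q_t)f$ and maps onto each of them. Hence (R3) and (R4) give
$$
\max\bigl(2,\sr(fM_s(Q)f)\bigr)=1+\left\lceil\frac{k-1}{l}\right\rceil.
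$$
Every $l\ge1$ occurs, by taking identity matrices. It remains to show that $1\notin\Sigma(Q)$.

Suppose otherwise. Then $\Sigma(Q)=\{1\}$ by admissibility, and $V(Q)$ is cancellative by Lemma \ref{known}(f). So $V(I')$ is cancellative. Since $Lc$ is an order-unit, $V(I')\cong V(I)$. Now $V(I)$ and $V(R)/V(I)\cong\Znn$ are both separative. By the extension theorem for refinement monoids \cite[Theorem 4.5]{AGOP}, $V(R)$ is separative. This contradicts Lemma \ref{known}(f), because $3\le\sr(R)\le m+1$.
\end{proof}

\begin{theorem}\label{transfer}
For each of the three classes $\calK$, the following conditions are equivalent:

{\rm(a)} $\calK$ contains algebras of arbitrarily large finite stable rank.

{\rm(b)} The sets $\Sigma(R)$, for $R\in\calK$, are exactly the admissible sets.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Assume (a). By (R1), we only need to realize each admissible set. For $\{1\}$ take $F$. For $\{\infty\}$ take the endomorphism algebra of an infinite-dimensional vector space, or $B(\ell^2)$ in the C*-case. Proposition \ref{exact} realizes each $T(k)$ with $k\ge2$, and finite products realize finite unions of these sets, as in Theorem \ref{refinement}.

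For $\ZZ_{\ge2}$, choose $A_j\in\calK$ with $j\le n_j:=\sr(A_j)<\infty$. Then $B_j:=M_{n_j}(A_j)$ has stable rank at most $2$, by Lemma \ref{known}(d). The algebra $R:=F+\bigoplus_jB_j$ is a directed union of copies of $F\times B_1\times\dots\times B_t$, so $\sr(R)\le2$. For each $j$ we can write $R\cong B_j\times R_j$. Thus $R$ is Morita equivalent to $A_j\times R_j$, which has stable rank at least $j$. The admissible set $\Sigma(R)$ must therefore be $\ZZ_{\ge2}$.
\end{proof}

By \cite[Theorem E]{L}, condition (a) holds as soon as $\calK$ contains one simple algebra $A$ with $2\le\sr(A)<\infty$.

\begin{theorem}\label{cstar}
The sets $\Sigma(R)$, for exchange rings $R$, are exactly the admissible sets. Each of them equals $\Sigma(D)$ for a separable unital C*-algebra $D$ of real rank zero.
\end{theorem}

\begin{proof}
Necessity is in (R1). By \cite[Theorems A and B]{AGL}, for every integer $n\ge2$ there is a unital C*-algebra of real rank zero and topological stable rank $n$. Topological and Bass stable rank agree for C*-algebras \cite{HV}. So Theorem \ref{transfer} realizes any admissible set as $\Sigma(R)$, for a unital C*-algebra $R$ of real rank zero.

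To achieve separability, we choose separable unital C*-subalgebras $D_1\subseteq D_2\subseteq\cdots$ of $R$. For each $s\in\Sigma(R)$, let $D_1$ contain the entries of a projection representing an order-unit of $V(R)$ of stable rank $s$. Since $V(D_i)$ is countable, we can choose $D_{i+1}$ so that:
\begin{enumerate}
\item every self-adjoint element of $D_i$ is a limit of invertible self-adjoint elements of $D_{i+1}$;
\item if $x,y\in V(D_i)$ satisfy $x\le y$ in $V(R)$, then $x\le y$ in $V(D_{i+1})$;
\item if $b\in V(D_i)$ and $1\le p<\sr_{V(R)}(b)$, then there are $x,y\in V(D_{i+1})$ such that $pb+x=b+y$ in $V(D_{i+1})$ and $x\nleq y$ in $V(R)$.
\end{enumerate}
The closure $D$ of $\bigcup_iD_i$ has real rank zero by (1). By (2), the map $V(D)\to V(R)$ preserves and reflects $\le$, and hence also the property of being an order-unit. By (2), (3) and Lemma \ref{known}(b), it preserves stable ranks. The choice of $D_1$ now gives $\Sigma(D)=\Sigma(R)$.
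\end{proof}

\begin{remark}
For an arbitrary ring $R$, Vaserstein's matrix formula \cite[Theorem 3]{Vas} shows that $\Sigma(R)$ contains $T(n)$ whenever it contains an integer $n$. Stable rank one and finiteness of stable rank are Morita invariant \cite[Theorem 9]{AG}. In view of Proposition \ref{threshold}, $\Sigma(R)$ is therefore always admissible. Theorem \ref{cstar} thus says that neither the exchange property nor real rank zero places any additional restriction on this set.
\end{remark}

\end{document}
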